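\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{convention}{Convention}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathcal{V}}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Equations for Hermitian symmetric spaces]{Set theoretic equations for Lagrangian Grassmannians and the exceptional Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
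Let $Y\subset\PP^N$ be a complex Lagrangian Grassmannian $\LG(n,2n)$, $n\ge 2$, in its Pl\"ucker embedding. We prove that $Y$ is the intersection of $N-3$ hypersurfaces and of no fewer. The corresponding numbers for the Cayley plane in $\PP^{26}$ and the Freudenthal variety in $\PP^{55}$ are shown to be $18$ and $45$. For all Grassmannians and spinor varieties we determine the number of hypersurfaces to within one.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a nonempty closed subset of the complex projective space $\PP^N$, and let $\ara(Y)$ be the least number of hypersurfaces whose intersection is $Y$ as a set. A theorem of Eisenbud and Evans \cite{EE} gives $\ara(Y)\le N$, and the topology of $Y$ gives lower bounds \cite{Ne,Ly}. The lower bounds are attained for generic determinantal varieties by Bruns and Schw\"anzl \cite{BS}, for their symmetric and alternating analogues by Barile \cite{Ba}, and for rational normal scrolls by B\u adescu and Valla \cite{BV}; see also \cite{Va,JPSW}. Among smooth homogeneous varieties, \cite{BS} and \cite{Ba} give the values $N-2$ for $\PP^a\times\PP^b$, $N-1$ for the quadratic Veronese varieties, and $N-4$ for $\Gr(2,n)$. These are all Hermitian symmetric spaces, which leads to the following problem.

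\begin{question}\label{q1}
Let $Y\subset\PP^N$ be an irreducible compact Hermitian symmetric space, other than a projective space or a quadric, embedded by the ample generator of its Picard group. Put $q=3,4,6,8,10$ according as $Y$ is a Lagrangian Grassmannian, a Grassmannian, a spinor variety, the Cayley plane or the Freudenthal variety. Topology gives $\ara(Y)\ge N-q$. Does equality hold?
\end{question}

For $\Gr(2,n)$ the answer is yes by \cite{Ba}. The equations there, as in \cite{BS}, come from a straightening law for the coordinate ring of the ambient space of matrices. We know of no such law for the other ambient spaces. Nor have we found in the literature an upper bound for $\LG(n,2n)$, $n\ge3$, or for the two exceptional spaces, that improves on \cite{EE}.

This note settles Question \ref{q1} for three of the five types and comes within one equation for the other two (see Corollaries \ref{cLG} and \ref{cGr}, and Propositions \ref{pE6} and \ref{pF}).

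\begin{theorem}\label{t0}
Let $Y\subset\PP^N$ and $q$ be as in Question \ref{q1}. Then
\[ N-q\le\ara(Y)\le N-q+1. \]
Moreover $\ara(Y)=N-q$ if $Y$ is a Lagrangian Grassmannian, the Cayley plane, the Freudenthal variety, the Grassmannian $\Gr(3,6)$ or the spinor variety $\OG(6,12)$.
\end{theorem}

The upper bounds are achieved by homogeneous polynomials. The lower bounds hold even if arbitrary polynomials are allowed as equations of the affine cone.

The ground field is $\C$ throughout. A form is a homogeneous polynomial of positive degree, and $0$ counts as a form of every degree. We write $\Z(f_1,\dots,f_r)$ for a common zero set in projective space, and $\widehat Y$ for the affine cone over $Y$.

\section{Main theorem}

Every Schubert cell of $\LG(n,2n)$ of dimension at most $3$ lies in the Schubert variety $\LG(3,6)\subset\PP^{13}$. The other cells can be removed one at a time by hyperplane sections. So the case of Lagrangian Grassmannians reduces to two tasks. One is to define $\LG(3,6)$ by ten forms. The other is to answer a question which has nothing to do with group actions:

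\begin{question}\label{q2}
Let $Y\subset\PP^N$ be closed and let $g$ be a form. Suppose that $Y\cap\Z(g)$ is cut out in $\Z(g)$ by $r$ forms, and that away from $\Z(g)$ the set $Y$ is locally cut out by $r$ equations. Is $Y$ the zero set of $r+1$ forms?
\end{question}

We begin with two known facts and include their short proofs. The first is the usual source of lower bounds; compare \cite{Ne,Ly,BS}. Cohomology is taken with coefficients in $\mathbb Z/2$, and $h$ is the hyperplane class.

\begin{lemma}\label{llow}
Let $Y\subset\PP^N$ be closed and $i\ge1$. Suppose that $h\colon H^{i-2}(Y)\to H^i(Y)$ is not surjective, or that $h\colon H^{i-1}(Y)\to H^{i+1}(Y)$ is not injective. If $\widehat Y$ is the zero set of $r$ polynomials, then $r\ge N-i$.
\end{lemma}

\begin{proof}
We may assume $i<N$. Let $\Sigma$ be the intersection of $\widehat Y$ with the unit sphere, and let $U=\C^{N+1}\setminus\widehat Y$. The Gysin sequence of the circle bundle $\Sigma\to Y$ gives $H^i(\Sigma)\neq0$. Now
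\[ H^i(\Sigma)\cong H^{i+1}_c(\widehat Y)\cong H^{i+2}_c(U)\cong H_{2N-i}(U), \]
the last by Poincar\'e duality. A smooth affine variety of dimension $N+1$ has no homology above degree $N+1$ \cite{AF}. Since $U$ is a union of $r$ affine open sets, Mayer--Vietoris shows that it has none above degree $N+r$. Hence $2N-i\le N+r$.
\end{proof}

This gives the inequality $\ara(Y)\ge N-q$ of Question \ref{q1}. For $\LG(n,2n)$, the square of the hyperplane class is twice a Schubert class \cite{HB}, so $h\colon H^2\to H^4$ is zero and we take $i=3$. In the other four cases a count of Schubert cells gives $b_{q-2}=1$ and $b_q=2$, and we take $i=q$.

Let $G$ be a simple group with Borel subgroup $B$, maximal torus $T\subset B$, and Lie algebras $\g\supset\mathfrak t$. Let $V$ be an irreducible representation of highest weight $\varpi$, and $Y\subset\PP(V)$ the closed orbit. For each weight $\mu$ in the Weyl orbit of $\varpi$, choose a nonzero vector $v_\mu$ of that weight. Let $p_\mu$ be the coefficient of $v_\mu$ in the weight decomposition, and let $Y_\mu=B[v_\mu]$ be the Schubert cell. Put
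\[ \ell_j=\sum_{\dim Y_\mu=j}p_\mu\qquad(0\le j\le\dim Y). \]
Sums of this kind are the standard systems of parameters for algebras with straightening law \cite[Lemma 5.9]{BrV}.

\begin{lemma}\label{lcell}
The form $p_\mu$ has no zero on $Y_\mu$, and it vanishes on $Y_\nu$ unless $Y_\mu\subset\overline{Y_\nu}$. In particular $\ell_j$ has no zero on any cell of dimension $j$.
\end{lemma}

\begin{proof}
For $b\in B$, the vector $bv_\mu$ is a nonzero multiple of $v_\mu$ plus terms of higher weight. This gives the first claim. Suppose $p_\mu(x)\ne0$ for some $x\in Y_\nu$. As $\mu$ is a vertex of the weight polytope, a suitable one-parameter subgroup of $T$ takes $x$ to $[v_\mu]$ in the limit. So the $B$-stable set $\overline{Y_\nu}$ contains $Y_\mu$.
\end{proof}

\begin{remark}
These two lemmas are already enough for the Cayley plane, by the argument used for $3\times3$ matrices in \cite{BS}.
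\end{remark}

\begin{prop}\label{pE6}
The Cayley plane $Y\subset\PP^{26}$ has $\ara(Y)=18$.
\end{prop}

\begin{proof}
Here $V$ is the exceptional Jordan algebra. It has a cubic norm $\det$ and a quadratic map $v\mapsto v^\sharp$ with $(v^\sharp)^\sharp=\det(v)\,v$, and $\widehat Y=\{v: v^\sharp=0\}$; see \cite{LM}. The $18$ forms $\det(v),\ \ell_0(v^\sharp),\dots,\ell_{16}(v^\sharp)$ vanish on $\widehat Y$. If they vanish at $v$, then $v^\sharp\in\widehat Y$, and so $v^\sharp=0$ by Lemma \ref{lcell}. The lower bound is $26-8$.
\end{proof}

We treat $\LG(3,6)$ together with the other three members of Freudenthal's series.

\begin{convention}
Until the end of Proposition \ref{pF}, the data $(G,V,Y)$ and the integers $a,\kappa$ are those in one row of this table.
\[
\begin{array}{c|c|c|c|c|c}
a & G & Y & \dim V=6a+8 & \dim Y=3a+3 & \kappa\\ \hline
1 & \mathrm{Sp}_6 & \LG(3,6) & 14 & 6 & 2\\
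2 & \mathrm{SL}_6 & \Gr(3,6) & 20 & 9 & 1\\
4 & \mathrm{Spin}_{12} & \OG(6,12) & 32 & 15 & 1\\
8 & E_7 & E_7/P_7 & 56 & 27 & 1
\end{array}
\]
\end{convention}

Thus $\kappa$ is the ratio of the squared lengths of a long and a short root, and all roots count as long when $\kappa=1$. In each row the heights of the long roots are the numbers $\pm(1+\kappa j)$ with $0\le j\le 2a$.

We use the following well known structure; see \cite{LM}. The space $V$ has an invariant symplectic form $\langle\ ,\ \rangle$. There is an element $H\in\mathfrak t$ whose eigenspace decompositions are
\[ \g=\g_{-2}\oplus\g_0\oplus\g_2,\qquad V=V_{-3}\oplus V_{-1}\oplus V_1\oplus V_3 . \]
Here $V_3$ and $V_{-3}$ are the highest and lowest weight lines. The stabilizer of $V_{\pm3}$ in $\g$ is $\g_0\oplus\g_{\pm2}$, we have $V_{\pm1}=\g_{\mp2}V_{\pm3}$, and the centre of $\g_0$ is $\C H$.

Normalize the invariant form $(\ ,\ )$ on $\g$ by $(H,H)=6$. Define an equivariant symmetric bilinear map $m\colon V\times V\to\g$ by $(m(u,v),X)=\langle Xu,v\rangle$, and put
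\[ K(v)=m(v,v),\qquad F(v)=\tfrac13K(v)\,v,\qquad \Delta(v)=\tfrac16\big(K(v),K(v)\big). \]
These have degrees $2$, $3$ and $4$. The next lemma collects classical properties of Freudenthal's triple systems, in the normalization that we need.

\begin{lemma}\label{lid}
\begin{enumerate}
\item Let $x\in V_3$, $y\in V_{-3}$ and $t=\langle x,y\rangle$. Then $K(x+y)=tH$, $F(x+y)=t(x-y)$ and $\Delta(x+y)=t^2$. The $G$-conjugates of such sums with $t\ne0$ contain a dense open subset $\Omega$ of $V$.
\item $K(v)=0$ if and only if $v\in\widehat Y$.
\item $\langle F(v),v\rangle=2\Delta(v)$ for all $v$.
\item If $F(v)=0$, then $K(v)$ is zero or conjugate to a long root vector.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements $m(x,x)$ and $m(y,y)$ have degrees $\pm6$, so they vanish. The element $m(x,y)$ lies in $\g_0$. It commutes with $\g_0$, which acts on $V_3$ and $V_{-3}$ by opposite characters, so it is a multiple of $H$. From $(m(x,y),H)=3t$ we get $m(x,y)=\frac t2H$, and the three formulas follow. For $t\neq0$, the differential of $G\times V_3\times V_{-3}\to V$, $(g,x,y)\mapsto g(x+y)$, is surjective at $(1,x,y)$, because $\g_{-2}x=V_1$ and $\g_2y=V_{-1}$. This gives $\Omega$.

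(2) By (1), $K$ vanishes on $\widehat Y$. Conversely let $v\ne0$ and $K(v)=0$. Since $V$ is irreducible, we may conjugate $v$ so that its component $x\in V_3$ is nonzero. Acting by $\exp\g_{-2}$, we may then assume $v=x+z+y$ with $z\in V_{-1}$ and $y\in V_{-3}$. The component of $K(v)$ in $\g_2$ is $2m(x,z)$. Its vanishing says that $z$ is orthogonal to $\g_{-2}x=V_1$, so $z=0$. Then $y=0$ by (1).

(3) This holds on $\Omega$ by (1), hence everywhere.

(4) We claim that for all $v\in V$ and $X\in\g$, with $K=K(v)$,
\begin{equation}\label{eid}
[K,[K,X]]=-4\,m(F(v),Xv)-2\,(K,X)\,K .
\end{equation}
It is enough to take $v=x+y$ as in (1). Write $X=X_{-2}+X_0+X_2$ and $X_0x=\chi x$. Then
\[ Xv=X_{-2}x+X_2y+\chi(x-y),\qquad (K,X)=\langle Xv,v\rangle=2\chi t . \]
For reasons of degree, $m(x,X_{-2}x)=m(y,X_2y)=0$. Applying $\ad X_{-2}$ and $\ad X_2$ to $m(x,y)=\frac t2H$ gives $m(X_{-2}x,y)=tX_{-2}$ and $m(x,X_2y)=-tX_2$. Therefore
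\[ m(F(v),Xv)=-t^2(X_{-2}+X_2)-\chi t^2H , \]
and both sides of \eqref{eid} equal $4t^2(X_{-2}+X_2)$.

Now suppose $F(v)=0$ and $K\ne0$. By \eqref{eid}, $(\ad K)^2\g\subset\C K$, so $(\ad K)^3=0$. Complete $K$ to an $\mathfrak{sl}_2$-triple, and conjugate so that its semisimple element $H'$ is dominant in $\mathfrak t$. The largest eigenvalue of $\ad H'$ is $2$. The corresponding eigenspace lies in $(\ad K)^2\g$, so it is $\C K$. It contains the root space of the highest root, which is long.
\end{proof}

A general vector is a sum of two points of $\widehat Y$, and the summands can be recovered from a square root of $\Delta$. For three-forms in six variables this is explained in \cite{Hi}. We need to know what remains of that description when $\Delta$ is allowed to vanish.

Fix a root vector for each root. For $0\le j\le2a$, let $q_j^{\pm}(v)$ be the sum of the coefficients of $K(v)$ along the long root vectors of height $\pm(1+\kappa j)$. These are quadratic forms on $V$.

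\begin{lemma}\label{lP}
Let $v\in V$ and $\lambda\in\C$ satisfy $\lambda^2=\Delta(v)$, and put $P=F(v)-\lambda v$.
\begin{enumerate}
\item $P\in\widehat Y$.
\item If $P\neq0$ and $[P]$ lies in a Schubert cell of dimension $j\le2a$, then $q_j^-(v)=0$.
\item If $P=0$, then $\lambda=0$ and $F(v)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\neq z\in\widehat Y$, let $\mathfrak s(z)$ be the solvable radical of the stabilizer of $[z]$ in $\g$. These spaces form a homogeneous subbundle of the trivial bundle $\g$ on $Y$. For $z\in V_{\pm3}$ we have $\mathfrak s(z)=\C H\oplus\g_{\pm2}$.

The hypersurface $\lambda^2=\Delta(v)$ in $V\times\C$ is finite over $V$. So each of its components dominates $V$, and the points with $v\in\Omega$ are dense in it. Such a point is conjugate to $(x+y,\pm t)$ as in Lemma \ref{lid}(1). There $P=-2ty$ or $P=2tx$, while $K(v)=tH$. Thus $P\in\widehat Y$ and $K(v)\in\mathfrak s(P)$. By continuity, (1) holds everywhere, and
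\begin{equation}\label{es}
K(v)\in\mathfrak s(P)\quad\text{whenever }P\ne0 .
\end{equation}

For (2), write $[P]=b[v_\mu]$ with $b\in B$ and $\mu=w\varpi$, where $w$ has length $j$. The space $\mathfrak s(v_\mu)$ is contained in the sum of $\mathfrak t$ and the root spaces $\g_\beta$ with $\mu(\beta^\vee)>0$. Suppose such a root is negative, say $\beta=-\gamma$. Then $w^{-1}\gamma<0$, so $\gamma$ is obtained from a simple root by at most $j-1$ simple reflections, passing only through positive roots. Each reflection raises the height by at most $\kappa$. Hence $\gamma$ has height at most $1+\kappa(j-1)$.

So $\mathfrak s(v_\mu)$ lies in the part of $\g$ of height greater than $-(1+\kappa j)$, where $\mathfrak t$ has height $0$. This part is stable under $B$, and therefore it contains $\mathfrak s(P)$. By \eqref{es}, $q_j^-(v)=0$.

For (3), Lemma \ref{lid}(3) gives $\langle P,v\rangle=2\Delta(v)=2\lambda^2$.
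\end{proof}

Lemma \ref{lP}(2) lets us add two equations into one, in the manner of Schmitt and Vogel \cite{SV}. With $\lambda=0$ this would give $5a+6$ forms. We save one more by substituting one of the quadrics for $\lambda$. By Lemma \ref{lP}(3), that quadric then need not be listed as an equation.

\begin{prop}\label{pF}
We have $\ara(Y)=5a+5$. More precisely, put $P(v)=F(v)-q_0^+(v)\,v$. Then $Y$ is the zero set of the forms
\[
\begin{array}{ll}
\Delta(v)-q_0^+(v)^2, & \\[2pt]
\ell_j(P(v)) & (2a<j\le3a+3),\\[2pt]
\ell_j(P(v))^2+q_j^-(v)^3\quad & (0\le j\le2a),\\[2pt]
q_j^+(v) & (1\le j\le2a).
\end{array}
\]
\end{prop}

\begin{proof}
These are forms of degrees $4$, $3$, $6$ and $2$, and their number is $1+(a+3)+(2a+1)+2a=5a+5$. They vanish on $\widehat Y$ because $K$ does.

Let $v$ be a common zero. By the first equation, Lemma \ref{lP} applies with $\lambda=q_0^+(v)$, so $P=P(v)$ lies in $\widehat Y$. Suppose $P\neq0$, and let $j$ be the dimension of the cell containing $[P]$. Then $\ell_j(P)\ne0$ by Lemma \ref{lcell}, so the second group of equations forces $j\le2a$. Lemma \ref{lP}(2) gives $q_j^-(v)=0$, which contradicts the third group.

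Hence $P=0$. By Lemma \ref{lP}(3), $q_0^+(v)=0$ and $F(v)=0$. The last two groups now show that every $q_j^\pm(v)$ is zero.

Suppose $K(v)\neq0$. By Lemma \ref{lid}(4) and the Bruhat decomposition, $K(v)=\Ad(b)e$, where $b\in B$ and $e$ is a nonzero vector in the root space of a long root $\beta$. So $K(v)$ is a nonzero multiple of $e$ plus terms of greater height. Then the form $q_j^\pm$ belonging to the height of $\beta$ does not vanish at $v$, a contradiction. Thus $K(v)=0$, and $v\in\widehat Y$ by Lemma \ref{lid}(2).

Finally, $N=6a+7$ and $q=a+2$ in all four cases, so the lower bound $N-q$ is also $5a+5$.
\end{proof}

It remains to pass from $\LG(3,6)$ to the larger Lagrangian Grassmannians. The following theorem answers Question \ref{q2} affirmatively. The closest earlier result known to us is that of Barile and Terai \cite{BT}, which bounds the number of equations after a cone is attached to a union of coordinate subspaces.

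\begin{theorem}\label{tmain}
Let $Y\subset\PP^N$ be closed, let $g$ be a form, and put $Z=Y\cap\Z(g)$. Assume that
\begin{enumerate}
\item $Z=\Z(g,f_1,\dots,f_r)$ for some forms $f_1,\dots,f_r$;
\item every point of $Y\setminus Z$ has a Zariski neighbourhood in which $Y$ is the zero set of $r$ regular functions.
\end{enumerate}
Then $Y$ is the zero set of $r+1$ forms.
\end{theorem}

\begin{proof}
Let $I$ be the homogeneous ideal of $Y$. Call a system of forms $(g;f)=(g;f_1,\dots,f_r)$ \emph{admissible} if every $f_i$ lies in $I$ and $\Z(g,f)\subset Y$. In that case $\Z(g,f)=Y\cap\Z(g)$. A power of each given $f_i$ is congruent modulo $g$ to a form in $I$, so we may assume that the given system is admissible. We shall enlarge its zero set in finitely many steps until it is $Y$.

By (2), we can cover $Y\setminus Z$ by basic affine open sets $U_1,\dots,U_s$, on each of which $Y$ is the zero set of $r$ forms. We multiply these forms by an equation of $\PP^N\setminus U_j$, so that they lie in $I$. Put
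\[ Z_j=Z\cup\Big(Y\setminus\bigcup_{i>j}U_i\Big). \]
These sets are closed, $Z_0=Z$, $Z_s=Y$, and $Z_j\subset Z_{j-1}\cup U_j$.

Let $(g;f)$ be admissible, with zero set $S\supset Z_{j-1}$. Let $u_1,\dots,u_r\in I$ define $Y$ on $U_j$. Replacing them by powers, we may assume that their degrees are divisible by $\deg g$. Choose a multiple $c$ of $\deg g$ so large that $c\deg f_i>\deg u_i$ and that, on $U_j$, each $f_i^c$ lies in $(u_1,\dots,u_r)^2$. Put
\[ f_i'=f_i^{\,c}-g^{b_i}u_i , \]
where $b_i\ge1$ is chosen to make $f_i'$ homogeneous. Then $f_i'\in I$ and $\Z(g,f')=S$.

Let $y$ be a point of $Y\cap U_j$ with $g(y)\ne0$. By Nakayama's lemma, the $f_i'$ and the $u_i$ generate the same ideal in the local ring at $y$. So $\Z(f')$ and $Y$ agree near $y$. Let $\Gamma$ be the closure of $\Z(f')\setminus Y$. We have shown that $\Gamma\cap Y\cap U_j\subset\Z(g)$. Since $S\cup Z_j\subset\Z(g)\cup(Y\cap U_j)$, it follows that
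\[ \Gamma\cap(S\cup Z_j)\subset\Z(g). \]
By the Nullstellensatz, some power $g^e$ is a sum $g'+g''$ of two forms of the same degree, where $g'$ vanishes on $S\cup Z_j$ and $g''$ vanishes on $\Gamma$.

On $\Gamma$ we have $g'=g^e$, so $\Gamma\cap\Z(g')\subset\Z(g,f')=S\subset Y$. As $\Z(f')=Y\cup\Gamma$, the system $(g';f')$ is admissible. Its zero set contains $Z_j$. After $s$ such steps the zero set is $Y$.
\end{proof}

\begin{coro}\label{csch}
Let $Y\subset\PP(V)$ be the closed orbit in any irreducible representation of a simple group. Let $Y_0$ be a closed union of Schubert cells which contains all cells of dimension at most $e$. Suppose that $Y_0$ is cut out in its linear span $\PP^M$ by $M-e$ forms. Let $X$ be a closed union of cells containing $Y_0$, and let $\PP^L$ be a linear subspace containing $X$. Then $X$ is cut out in $\PP^L$ by $L-e$ forms.
\end{coro}

\begin{proof}
We use induction on the number of cells of $X\setminus Y_0$. If there are none, we add $L-M$ linear forms to the given equations.

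Otherwise let $Y_\mu$ be a cell of largest dimension in $X\setminus Y_0$. It lies in the closure of no other cell of $X$. So $X\cap\Z(p_\mu)=X\setminus Y_\mu$ by Lemma \ref{lcell}. By induction, this set is cut out by $L-1-e$ forms in the hyperplane $p_\mu=0$ of $\PP^L$. The cell $Y_\mu$ is open in $X$ and smooth of dimension at least $e+1$. So near each of its points, $X$ is the zero set of $L-1-e$ regular functions. Now apply Theorem \ref{tmain} with $g=p_\mu$.
\end{proof}

\begin{coro}\label{cLG}
For every $n\ge2$, the Lagrangian Grassmannian $\LG(n,2n)\subset\PP^N$ has $\ara(\LG(n,2n))=N-3$.
\end{coro}

\begin{proof}
The lower bound was proved after Lemma \ref{llow}. For $n=2$ the variety is a quadric in $\PP^4$. Let $n\ge3$. The Schubert cells are indexed by strict partitions with parts at most $n$, and the dimension of a cell is the size of its partition.

Let $Y_0$ be the set of Lagrangian subspaces containing the $B$-stable subspace of dimension $n-3$. This is the Schubert variety of the partition $(3,2,1)$, and it is $\LG(3,6)$ in its Pl\"ucker embedding in $\PP^{13}$. It contains the cells of $\emptyset,(1),(2),(3),(2,1)$, which are all the cells of dimension at most $3$. By Proposition \ref{pF} it is cut out by $10=13-3$ forms. So Corollary \ref{csch} applies with $e=3$.
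\end{proof}

\begin{remark}
The same value $N-3$ is obtained for every union of Schubert varieties of $\LG(n,2n)$ that contains $Y_0$. Corollary \ref{csch} gives the upper bound. Such a union has the same cohomology as $\LG(n,2n)$ in degrees at most $4$, so Lemma \ref{llow} gives the lower bound.
\end{remark}

The last corollary completes the proof of Theorem \ref{t0}.

\begin{coro}\label{cGr}
If $Y\subset\PP^N$ is a Grassmannian $\Gr(k,n)$ with $2\le k\le n-2$, then $N-4\le\ara(Y)\le N-3$. If $Y\subset\PP^N$ is a spinor variety $\OG(n,2n)$ with $n\ge4$, then $N-6\le\ara(Y)\le N-5$.
\end{coro}

\begin{proof}
Only the upper bounds remain. Let $Y_0$ be the intersection of $Y$ with its embedded tangent space $\PP^M$ at the $B$-fixed point.

For the Grassmannian, $Y_0$ is the union of the cells indexed by hook partitions, so it contains all cells of dimension at most $3$. It is a cone in $\PP^M$, $M=k(n-k)$, defined by the $2\times2$ minors of a generic $k\times(n-k)$ matrix. By \cite{BS}, the zero set of these minors is cut out by $k(n-k)-3$ forms. Apply Corollary \ref{csch} with $e=3$.

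For the spinor variety, $Y_0$ is the union of the cells indexed by strict partitions with at most two parts, so it contains all cells of dimension at most $5$. It is a cone in $\PP^M$, $M=\binom n2$, defined by the $4\times4$ Pfaffians of a generic alternating $n\times n$ matrix. By \cite{Ba}, the zero set of these Pfaffians is cut out by $\binom n2-5$ forms. Apply Corollary \ref{csch} with $e=5$.
\end{proof}

\begin{remark}
We have not decided between the two values in Corollary \ref{cGr} in general. Starting from $\Gr(3,6)$ or $\OG(6,12)$, the only cells not reached by Corollary \ref{csch} are those of the partitions $(4)$ and $(1,1,1,1)$ in the first case, and $(6)$ in the second. Their closures are linear spaces of dimension exactly $q$, one less than Theorem \ref{tmain} requires.
\end{remark}

\end{document}
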